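\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}

\title{The Poincar\'e--Bendixson theorem for flows with an\\ invariant cone field of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study dissipative $C^1$ flows whose linearization preserves a field of cones of rank $2$ and contracts the complementary directions. The cone may depend on the point, so the phase space carries no order relation and limit sets need not embed in a plane. We prove that the Poincar\'e--Bendixson theorem holds whenever the set of pseudo-ordered points has cyclic fundamental group. For a system in $\R^n$ with a single, nondegenerate equilibrium, this set is the complement of the strong stable manifold. In $\R^3$ the condition is also necessary: every orbit converges to the equilibrium or to a periodic orbit if and only if the strong stable curve is unknotted. In every dimension the condition is invariant under deformation, so no path of such systems leads from a globally stable equilibrium to chaos. An example built on the figure-eight knot shows that the condition cannot be dropped.
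\end{abstract}

\section{Introduction}

Our subject is the long-time behavior of an equation $\dot x=X(x)$ whose linearization preserves a \emph{field of cones of rank $2$}. A cone of rank $k$ is a closed set, stable under multiplication by scalars, whose largest linear subspaces have dimension $k$.

Monotonicity with respect to a fixed cone of rank $2$ underlies the main extensions of the Poincar\'e--Bendixson theorem to higher dimensions. It is present in three-dimensional competitive systems \cite{Hir}, in monotone cyclic feedback systems \cite{MPS}, and in the systems of R.~A.~Smith with an indefinite quadratic Lyapunov function \cite{Smi}. Sanchez \cite{San} isolated this common structure. Feng, Wang and Wu \cite{FWW} then proved, for continuous semiflows on a Banach space, that the $\omega$-limit set of a precompact pseudo-ordered orbit is a periodic orbit if it contains no equilibrium. Later work treats generic and prevalent orbits \cite{FWW2,WYZ} and limit sets that contain equilibria \cite{Feng}.

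In all these results the cone is the same at every point, and the proofs depend on this. One compares two points $x,y$ by asking whether $x-y$ lies in the cone, shows that a limit set is ordered, and projects it injectively to a plane. But a constant cone is a rigid requirement, which does not even survive a nonlinear change of coordinates. For quadratic cones the invariant form of the hypothesis is
\begin{equation}\label{LMI}
\dot P(x)+DX(x)^{*}P(x)+P(x)DX(x)+2\lambda(x)P(x)<0 .
\end{equation}
Here $P$ is a $C^1$ field of nonsingular symmetric matrices with exactly two negative eigenvalues, $\dot P$ is its derivative along $X$, and $\lambda$ is a positive continuous function. The cones are $C(x)=\{\xi:\xi^*P(x)\xi\le0\}$.

For constant $P$ and $\lambda$, inequality \eqref{LMI} is Smith's condition. Forni and Sepulchre \cite{FS2} call it $2$-dominance, and they describe the constancy of $P$ as an important restriction of their theory. Neighboring theories have made the step to state-dependent structures: see the global stability criterion of Li and Muldowney \cite{LM}, and the work on cone fields of rank $1$ \cite{FS1,NWZ}. In rank $2$ we know of no corresponding Poincar\'e--Bendixson theorem. None can hold unconditionally, because the Lorenz attractor carries an invariant field of such cones \cite{Tuc}.

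We show that the missing condition is topological. Call a point \emph{pseudo-ordered} if its velocity eventually enters the cones, and let $Q$ be the set of such points. If $\pi_1(Q)$ is cyclic, the Poincar\'e--Bendixson theorem holds (Theorem A). In the case most common in applications, the phase space is $\R^n$ and there is one nondegenerate equilibrium $e$. Then $Q$ is the complement of the strong stable manifold $W$ of $e$, which has codimension two, and we obtain the following.

\medskip
(i) If $\pi_1(\R^n\setminus W)$ is cyclic, every orbit converges to $e$ or to a periodic orbit. In $\R^3$ this conclusion holds \emph{if and only if} the curve $W$ is unknotted (Theorem B).

(ii) The group does not change along a path of such systems. So the conclusion in (i) holds for every system that can be joined, within this class, to a globally stable one (Theorem C).

(iii) The curve $W$ can be knotted, and almost every orbit can then be chaotic (Theorem D).
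\medskip

In place of an order we use the weak stable foliation of $Q$, which has codimension one. No closed curve transverse to it is contractible. This fact plays the part of the Jordan curve theorem in the planar proof. The idea comes from the theorems of Haefliger \cite{Hae} and Novikov \cite{Nov} on closed transversals, as used for Anosov flows by Plante and Thurston \cite{PT}. Our foliation is only continuous and $Q$ is not compact, so we give a direct proof. The converse in $\R^3$ needs a different argument, based on Alexander duality.

The closest earlier work is that of Morales, who already saw that knotting matters for partially hyperbolic flows on the $3$-ball. He proved in \cite{Mor2} that if area is uniformly expanded along the dominating plane field and the strong stable curves of the equilibria are unknotted, then some equilibrium has index $+1$. With a single equilibrium, this excludes one particular kind of chaos. Theorem B assumes no expansion, identifies every limit set, holds in all dimensions, and has a converse in $\R^3$. Attracting sets like the one in Theorem D were constructed by Morales in \cite{Mor1}, and we claim no priority for the example.

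Section 2 fixes the notation and states the results. Section 3 is devoted to the weak stable foliation. Theorems A and B are proved in Sections 4 and 5, and Theorems C and D in Section 6. Section 7 returns to competitive systems and quadratic cones.

\section{Notations and main results}

Let $M\subset\R^n$ be open, with $n\ge3$, and let $X$ be a $C^1$ vector field on $M$ with flow $\Phi_t$. We write $\omega(x)$ and $\alpha(x)$ for the limit sets of $x$, and $m(L)=\min_{|\xi|=1}|L\xi|$ for a linear map $L$. A periodic orbit is always nonconstant. Our standing assumptions are the following.

\begin{itemize}
\item[\bf(A1)] There is a compact invariant set $\cA$ that attracts every compact subset of $M$.
\item[\bf(A2)] There are a continuous invariant splitting $\R^n=E_x\oplus F_x$ over $\cA$, with $\dim E_x=2$, and constants $K,\nu>0$ such that
\[
\|D\Phi_t|_{F_x}\|\le Ke^{-\nu t}\min\{1,\,m(D\Phi_t|_{E_x})\}\qquad(x\in\cA,\ t\ge0).
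\]
\end{itemize}

Assumption (A2) says that $F$ is contracted and that, after a uniform time, the cones $\{|\xi_F|\le|\xi_E|\}$ of rank $2$ are mapped strictly into one another. It holds if \eqref{LMI} holds on $\cA$ (Proposition \ref{P:quad}). Multiplying $X$ by a positive function equal to $1$ near $\cA$ changes no orbit, so we may assume that the flow is complete.

We use the stable manifold theorem in the following form \cite{HPS}, \cite[Sections 3--4]{AM}. \emph{The bundle $F$ extends to a continuous invariant bundle on $M$. It is tangent to an invariant topological foliation whose leaves $W(x)$ are injectively immersed $C^1$ copies of $\R^{n-2}$. Lengths of curves in these leaves decay exponentially under the flow, uniformly on compact sets.} In \cite{AM} the foliation is constructed near $\cA$, using only that $\cA$ is attracting, and the flow carries it to all of $M$. We call $W(x)$ the \emph{strong leaf} of $x$. At an equilibrium it is the usual strong stable manifold.

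\begin{defn}
A point $x\in M$ is \emph{pseudo-ordered} if $X(x)\notin F_x$. The set of pseudo-ordered points is denoted by $Q$.
\end{defn}

By domination, $x\in Q$ exactly when the velocity of its orbit eventually enters the interior of the cones. This is the infinitesimal form of the notion used in \cite{San,FWW}.

\medskip
\noindent\textbf{Theorem A.} {\it Assume {\rm(A1)--(A2)}. If $x\notin Q$, then the orbit of $x$ converges to an equilibrium. If $x$ lies in a component of $Q$ with cyclic fundamental group, then either $\omega(x)$ is a periodic orbit, or $\alpha(y)\cup\omega(y)$ consists of equilibria for every $y\in\omega(x)$.

In particular, if $M$ is an open solid torus $S^1\times\R^{n-1}$ containing no equilibrium, then every $\omega$-limit set is a periodic orbit.}
\medskip

The remaining theorems concern the following situation.

\begin{itemize}
\item[\bf(A3)] $M=\R^n$, the field $X$ has exactly one equilibrium $e$, and $DX(e)$ is invertible.
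\end{itemize}

We then write $W=W(e)$. We shall see that $W$ is a closed submanifold and that $Q=\R^n\setminus W$. For $n=3$, the set $W\cup\{\infty\}$ is a tame knot in $S^3$ (Remark \ref{R:knot}).

\begin{defn}
Under (A3), the field $X$ has the \emph{Poincar\'e--Bendixson property} if every $\omega$-limit set is either $\{e\}$ or a periodic orbit.
\end{defn}

\noindent\textbf{Theorem B.} {\it Assume {\rm(A1)--(A3)}.
\begin{itemize}
\item[\rm(i)] If $\pi_1(\R^n\setminus W)$ is cyclic, then $X$ has the Poincar\'e--Bendixson property.
\item[\rm(ii)] If $n=3$, then $X$ has the Poincar\'e--Bendixson property if and only if $W$ is unknotted.
\end{itemize}}

\begin{rmk}
No assumption is made on the number or the hyperbolicity of the periodic orbits. If in case (i) the matrix $DX(e)$ has an eigenvalue with positive real part, then every orbit outside $W$ converges to a periodic orbit.
\end{rmk}

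In practice the group need not be computed.

\medskip
\noindent\textbf{Theorem C.} {\it Let $X_\mu$, $0\le\mu\le1$, be a path of vector fields, continuous in the $C^1$ topology on compact sets. Assume that each $X_\mu$ satisfies {\rm(A1)--(A3)} and that the attractors $\cA_\mu$ lie in one compact set. Then the groups $\pi_1(\R^n\setminus W_\mu)$ are all isomorphic. Moreover:
\begin{itemize}
\item[\rm(i)] if the equilibrium of $X_0$ is globally asymptotically stable, then every $X_\mu$ has the Poincar\'e--Bendixson property;
\item[\rm(ii)] if $n=3$, then either all the $X_\mu$ have this property or none has.
\end{itemize}}

\noindent\textbf{Theorem D.} {\it For every $n\ge3$ there is a $C^\infty$ vector field that satisfies {\rm(A1)--(A3)}, and satisfies \eqref{LMI} near $\cA$ with a constant $\lambda>0$, such that the $\omega$-limit set of Lebesgue almost every point is a hyperbolic attractor of positive entropy. For $n=3$, the curve $W$ is the figure-eight knot.}

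\section{The weak stable foliation}

In this section and the next we assume (A1)--(A2).

\begin{lem}\label{L:Q}
We have $X(x)\in E_x$ for $x\in\cA$. A point lies outside $Q$ if and only if it lies in $W(e)$ for some equilibrium $e$. Hence $Q$ is an open invariant union of strong leaves, and it contains every point of $\cA$ that is not an equilibrium.
\end{lem}

\begin{proof}
For $x\in\cA$, the $F$-component of $X(x)$ is the image under $D\Phi_t$ of the $F$-component of $X(\Phi_{-t}x)$. It tends to $0$ as $t\to\infty$, so it vanishes.

The manifold $W(e)$ is invariant, so $X$ is tangent to it. Conversely, let $X(x)\in F_x$. Then $|X(\Phi_tx)|$ decays exponentially, so the orbit converges to an equilibrium $e$. Let $\beta<0$ be the largest real part of an eigenvalue of $DX(e)|_{F_e}$. By continuity of $F$ we have $|X(\Phi_tx)|=O(e^{(\beta+\varepsilon)t})$ for every $\varepsilon>0$. The same bound then holds for $|\Phi_tx-e|$, and this rate characterizes $W(e)$.
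\end{proof}

Let $x\in Q$, and let $\sigma:I\to Q$ be a short open $C^1$ arc through $x$, transverse to $\R X\oplus F$. The disc $(s,t)\mapsto\Phi_t\sigma(s)$ is transverse to $F$, so each nearby local strong leaf meets it exactly once. This gives a neighborhood $V\cong I\times J\times\R^{n-2}$ of $x$ with continuous coordinates $(s,t,z)$, where $J$ is a bounded interval. The sets on which $(s,t)$ is constant are pieces of strong leaves, called \emph{strong plaques}. The flow fixes $s$ and translates $t$. We call $V$ a \emph{box}, $s$ the \emph{level}, and the sets $\{s=\text{const}\}$ the \emph{plaques} of $V$. Where two boxes overlap, their coordinates are locally related by
\begin{equation}\label{charts}
s'=h(s),\qquad t'=t+\varphi(s),
\end{equation}
with $h$ a homeomorphism and $\varphi$ continuous.

The plaques define a topological foliation of $Q$ of codimension one. Its leaves are the sets $\bigcup_{t\in\R}W(\Phi_tx)$, and from now on the word \emph{leaf} refers to these. A path contained in a leaf has a \emph{duration}, obtained by adding the increments of $t$ in successive boxes. By \eqref{charts} the duration is well defined, and it varies continuously when the path is pushed to nearby leaves.

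\begin{lem}\label{L:time}
A loop of duration $0$ in a leaf is contractible in that leaf. If a leaf contains a loop of nonzero duration, then it contains a periodic orbit $\gamma$, it is the disjoint union of the strong leaves $W(p)$ with $p\in\gamma$, and every orbit in it converges to $\gamma$.
\end{lem}

\begin{proof}
Let $\ell:[0,1]\to Q$ be a loop in a leaf, based at $x$, and let $\tau(r)$ be the duration of $\ell|_{[0,r]}$. Then $r\mapsto\Phi_{-\tau(r)}\ell(r)$ is a path in $W(x)$.

If $\tau(1)=0$, the loops $\Phi_{-u\tau(r)}\ell(r)$, $0\le u\le1$, deform $\ell$ into the simply connected manifold $W(x)$.

If $\tau(1)\neq0$, then $\Phi_\tau W(x)=W(x)$ for $\tau=|\tau(1)|$. The distances in $W(x)$ between consecutive points $\Phi_{k\tau}x$ decay exponentially. So these points converge in $W(x)$ to a fixed point of $\Phi_\tau$, which is not an equilibrium because it lies in $Q$. The remaining assertions follow from the contraction of strong leaves.
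\end{proof}

A leaf containing a periodic orbit is called a \emph{periodic leaf}.

Let $Q'$ be a component of $Q$, or a connected covering space of one, on which the foliation is transversely oriented. Thus the maps $h$ in \eqref{charts} can be taken increasing. A \emph{positive arc} is an arc along which the level strictly increases. A \emph{positive loop} is a loop made of finitely many paths in leaves and positive arcs, with at least one positive arc.

\begin{prop}\label{P:key}
No positive loop is contractible in $Q'$.
\end{prop}

\begin{proof}
Call a connected Hausdorff space $Z$ with a local homeomorphism $\rho:Z\to Q'$ a \emph{sheet} if, for the foliation pulled back by $\rho$,
\begin{itemize}
\item[(a)] $\rho$ restricts on each leaf of $Z$ to the universal covering of a leaf of $Q'$;
\item[(b)] $Z$ contains no positive loop.
\end{itemize}
It suffices to construct a sheet for which $\rho$ is a covering map, since a contractible positive loop would lift to a positive loop in it.

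\emph{Step 1: basic sheets.} Let $V$ be a box with transverse arc $\sigma:I\to V$, and let $I'\subset I$ be an open interval. Let $Z(I')$ be the set of pairs $(s,[\ell])$, where $s\in I'$ and $\ell$ is a path in the leaf of $\sigma(s)$ that starts at $\sigma(s)$, taken up to homotopy in the leaf with fixed ends. Give $Z(I')$ the usual topology, defined by pushing paths to nearby leaves. The endpoint map $\rho$ is then a local homeomorphism satisfying (a).

The number $s$, the endpoint and the duration are continuous functions on $Z(I')$. They separate points by Lemma \ref{L:time}, so $Z(I')$ is Hausdorff. The function $s$ is constant on leaves and increases along positive arcs, which gives (b). Note that $V$ lifts to $Z(I)$.

\emph{Step 2: extension.} Let $Z$ be a sheet and let $z\in Z$ lie over a box $V$. We embed $Z$, as an open union of leaves, in a sheet in which $V$ lifts through $z$.

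By (a) we may assume that $\rho(z)=\sigma(s_0)$. Let $I'\subset I$ be the largest open interval around $s_0$ over which $\sigma$ has a lift $\tilde\sigma$ through $z$. Lifting paths from the points $\tilde\sigma(s)$ defines a local homeomorphism $Z(I')\to Z$. It is injective, because $\tilde\sigma$ meets each leaf at most once by (b), and the leaves of $Z$ are simply connected. Glue $Z(I)$ to $Z$ along $Z(I')$, and call the result $Z'$. It satisfies (a).

Suppose that $Z'$ is not Hausdorff. Then a sequence $(s_k,[\ell_k])$ in $Z(I')$ converges in $Z(I)$ to some $(s_*,[\ell])$ with $s_*\notin I'$, and converges in $Z$ to some $z_*$. We may assume that $\ell_k\to\ell$ uniformly. By (a), $\ell$ has a lift to $Z$ that ends at $z_*$. The lifts of $\ell_k$ that start at $\tilde\sigma(s_k)$ have endpoints tending to $z_*$, so they converge to this lift. Hence $\tilde\sigma(s_k)$ converges in $Z$, and $\tilde\sigma$ extends across $s_*$. This contradicts the choice of $I'$.

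The points of $Z'\setminus Z$ form the two subsets $\{s\ge\sup I'\}$ and $\{s\le\inf I'\}$ of $Z(I)$. Both are unions of leaves and are closed in $Z'$. A positive arc cannot leave the first set or enter the second. So a positive loop would lie entirely in one of these sets or in $Z$, which is impossible. Thus $Z'$ is a sheet.

\emph{Step 3: exhaustion.} Fix a countable atlas of boxes and start from a basic sheet. A sheet obtained after finitely many extensions is second countable, so the preimage of each box has countably many components. Proceeding in a diagonal order, apply Step 2 to a point of every such component at every stage. The increasing union of the resulting sheets is a sheet $Z$ in which each component of $\rho^{-1}(V)$ contains a lift of $V$. Since $Z$ is Hausdorff, this lift is open and closed in $\rho^{-1}(V)$, so it is the whole component. Therefore $\rho$ is a covering map.
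\end{proof}

\section{Proof of Theorem A}

The next lemma corresponds to the planar fact that an orbit crosses a transversal segment monotonically.

\begin{lem}\label{L:mono}
Let $Q_0$ be a component of $Q$ with cyclic fundamental group, let $x\in Q_0$, and let $V\subset Q_0$ be a box. Then the set of levels at which the orbit of $x$ meets $V$ has at most four accumulation points.
\end{lem}

\begin{proof}
Assume first that the foliation of $Q_0$ is transversely oriented, and let $g$ generate $\pi_1(Q_0,x)$. The classes of positive loops based at $x$ form a semigroup $S$. By Proposition \ref{P:key}, $S$ does not contain the identity. So $S$ is empty if $g$ has finite order. In general $S$ cannot contain both $g^j$ and $g^{-k}$ with $j,k>0$. Replacing $g$ by $g^{-1}$ if necessary, we have $S\subset\{g^k:k>0\}$.

Fix a path from a point of $V$ to $x$. For each level $s$ attained by the orbit, choose a point $x_s\in V$ of the orbit at that level. Consider the loop that follows the orbit from $x$ to $x_s$, continues inside $V$, and returns along the fixed path. Write its class as $g^{k(s)}$.

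If $s<s'$, then $g^{k(s)-k(s')}$ is represented by the loop that follows the orbit from $x$ to $x_s$, climbs inside $V$ to $x_{s'}$, and follows the orbit back to $x$. This loop is positive. So if $g$ has finite order, at most one level is attained. Otherwise $k$ is a strictly decreasing map from the set of levels to $\Z$, and that set can accumulate only at its infimum and its supremum.

If the foliation is not transversely orientable, apply this argument in the orientation double cover. Its fundamental group is again cyclic, and $V$ has two lifts.
\end{proof}

\begin{proof}[Proof of Theorem A]
The first assertion is contained in Lemma \ref{L:Q}. Let $x\in Q_0$, where $\pi_1(Q_0)$ is cyclic, and put $\Omega=\omega(x)$. If the leaf of $x$ is periodic, then $\Omega$ is a periodic orbit. Assume that it is not.

If an orbit visits the same plaque of a box $V$ at two times that differ by more than the length of $J$, then its leaf contains a loop of nonzero duration. So the orbit of $x$ visits each plaque of $V$ only during a bounded set of times. The level of any point of $\Omega\cap V$ is therefore an accumulation point of the set in Lemma \ref{L:mono}. Hence
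\begin{equation}\label{finite}
\Omega\text{ meets each box in $Q_0$ in finitely many plaques.}
\end{equation}

Suppose that for some $y\in\Omega$ the set $\alpha(y)\cup\omega(y)$ contains a point $z$ that is not an equilibrium. Then $z\in Q_0$ by Lemma \ref{L:Q}. By \eqref{finite}, the orbit of $y$ visits one plaque near $z$ at arbitrarily distant times. So the leaf of $y$ is periodic, and $\gamma=\omega(y)\subset\Omega$ is a periodic orbit.

Cover $\gamma$ by finitely many small boxes centered on $\gamma$. By \eqref{finite} we can choose them so that $\Omega$ meets only their central plaques. Every point of $\Omega$ near $\gamma$ then lies on a strong plaque through a point of $\gamma$. So $\gamma$ is an attractor for the flow restricted to $\Omega$. An $\omega$-limit set is chain transitive and contains no proper attractor \cite{Con}. Therefore $\Omega=\gamma$.

Finally, if $M$ contains no equilibrium, then $Q=M$, which gives the last assertion.
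\end{proof}

\section{Proof of Theorem B}

We now assume (A1)--(A3). By Lemma \ref{L:Q}, the set $W=\R^n\setminus Q$ is closed and $W\cap\cA=\{e\}$.

The attractor $\cA$ has a smooth proper Lyapunov function \cite{Wil}. Its sublevel sets give arbitrarily large compact domains $B$ with smooth boundary, along which $X$ points strictly inward. The flow deforms $\R^n$ onto $B$, so $B$ is contractible. An orbit that stays in $B$ for all negative times lies in $\cA$. Hence every orbit in $W\setminus\{e\}$ crosses $\partial B$ exactly once. It follows that $W\cap B$ is a compact $C^1$ disc transverse to $\partial B$, and that $W$ is a closed submanifold. In particular $Q$ is connected, and $H_1(Q;\Z)=\Z$ by Alexander duality.

\begin{rmk}\label{R:knot}
For $n=3$ the domain $B$ is a ball, and $(\R^3,W)$ is obtained from $(B,W\cap B)$ by attaching a product collar. So $W\cup\{\infty\}$ is a tame knot. By Dehn's lemma it is trivial if and only if $\pi_1(Q)$ is cyclic \cite{Rol}.
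\end{rmk}

Since $\R^n$ is simply connected, the bundles $F$ and $\R^n/F$ are orientable, and the flow preserves their orientations. In particular the foliation of $Q$ is transversely oriented.

\subsection*{The local picture}

Let $\gamma$ be either $\{e\}$ or a periodic orbit. By (A2) and \cite[\S5]{HPS}, $\gamma$ lies in a locally invariant $C^1$ surface $\Sigma$ tangent to $E$ along $\gamma$. This surface is a disc or an annulus. Small pieces of strong leaves through the points of $\Sigma$ fill a neighborhood $T$ of $\gamma$, which we call a \emph{tube}. We call these pieces strong plaques as well. The projection $\Pi:T\to\Sigma$ along them commutes with the local flow.

The components of $\Sigma\setminus\gamma$ are the \emph{sides} of $\gamma$. Each side has exactly one of three types:
\begin{itemize}
\item \emph{attracting}: its orbits near $\gamma$ converge to $\gamma$ in forward time;
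\item \emph{repelling}: its orbits near $\gamma$ converge to $\gamma$ in backward time;
\item \emph{neutral}: it contains periodic orbits parallel to $\gamma$ (or encircling $e$) that accumulate on $\gamma$.
\end{itemize}
For a periodic orbit this holds because the return map on $\Sigma$ is increasing. At $e$, the Poincar\'e--Hopf theorem in $B$ gives $\det(-DX(e))>0$, and hence $\det DX(e)|_{E_e}>0$. So the planar flow on $\Sigma$ has a hyperbolic sink, a hyperbolic source, or purely imaginary eigenvalues. In the last case there is again an increasing return map.

\begin{proof}[Proof of Theorem B{\rm(i)}]
By Theorem A, a limit set that is neither $\{e\}$ nor a periodic orbit contains a point $y\ne e$ with $\alpha(y)=\omega(y)=\{e\}$. Since $y\in\cA$, we have $y\notin W$. Projecting the two ends of its orbit by $\Pi$ shows that the side of $e$ is both attracting and repelling. This is impossible.
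\end{proof}

\subsection*{The converse in dimension three}

For the rest of this section, $n=3$ and $X$ has the Poincar\'e--Bendixson property. By Remark \ref{R:knot} it remains to prove that $\pi_1(Q)$ is cyclic.

On an attracting or repelling side of $\gamma$, choose a simple closed curve in $\Sigma$ that is close to $\gamma$, parallel to $\gamma$ (or encircling $e$), and transverse to $X$. We call it a \emph{transversal} of that side. It is transverse to the foliation of $Q$, and every orbit on that side near $\gamma$ crosses it. For an attracting side, the preimage under $\Pi$ of the open annulus between $\gamma$ and a transversal is called a \emph{collar}. It is an open solid torus.

Let $\cP$ be the union of the periodic leaves. The orbit of any $x\in Q$ eventually stays in a tube around $\omega(x)$. If its projection lies on $\omega(x)$, then $x\in\cP$. Otherwise the orbit ends in the collar of an attracting side, and $x\notin\cP$. Thus $Q\setminus\cP$ is the disjoint union of the basins of the attracting sides. These basins are open, so $\cP$ is closed in $Q$.

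A repelling side is \emph{wild} if its transversal meets $\cP$. Equivalently, points of $\cP$ accumulate on $\gamma$ from that side. A periodic orbit is \emph{wild} if it has a wild side. Let $\cK$ be the union of the leaves of the wild periodic orbits, and put $U=Q\setminus\cK$. The main task is to show that $\cK$ is empty.

\begin{lem}\label{L:degree}
Let $c$ be the transversal of a repelling side that is not wild. Then there is a collar $N$ such that, for large $t$, the curve $\Phi_t(c)$ lies in $N$ and generates $\pi_1(N)$.
\end{lem}

\begin{proof}
The curve $c$ is compact, connected and disjoint from $\cP$. So it lies in the basin of one attracting side, and $\Phi_t(c)$ lies in a collar $N$ of that side for large $t$. Let $c'$ be the transversal that bounds the annulus $\Pi(N)$, and use the flow to identify $\Pi(N)$ with $c'\times(0,\infty)$. There are continuous maps $f:c\to c'$ and $\theta:c\to\R$ such that
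\[
\Pi(\Phi_tq)=(f(q),\,t-\theta(q))\qquad(q\in c,\ t\text{ large}).
\]
Since $c$ is transverse to the foliation, $f$ is locally injective. So it is a covering map with some number $d\ge1$ of sheets, and we must show that $d=1$.

The backward orbit of a point of $c$ never returns to $c$. Hence, for fixed large $r$, the closed curve $q\mapsto\Phi_{r+\theta(q)}q$ is simple. Over each point of $c'\times\{r\}$ it has $d$ distinct points, all on one strong plaque. Since $n=3$, this plaque is an oriented interval. Selecting the first of the $d$ points gives a continuous section of $f$. As $c$ is connected, $d=1$.
\end{proof}

\begin{lem}\label{L:K}
The set $\cK$ is closed in $Q$ and meets each box in countably many plaques. Each periodic leaf contained in $U$ is a closed embedded surface in $U$. Moreover, $H_2(U;\Z_2)=0$.
\end{lem}

\begin{proof}
Consider a neutral side of $\gamma$, and the region between $\gamma$ and a nearby periodic orbit on that side. Every orbit in this region is periodic or spirals onto a periodic orbit. So a point that projects into the region lies in $\cP$ only if its projection is periodic, and no periodic orbit inside the region is wild. Near $\gamma$ there are no points of $\cP$ over an attracting side, or over a repelling side that is not wild.

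Consequently, if $\gamma$ is a periodic orbit that is not wild, then a thin tube $T$ around it misses $\cK$. Moreover, each periodic leaf meets $T$ in at most one annulus $\Pi^{-1}(\gamma')$, where $\gamma'\subset\Sigma$ is a periodic orbit. Every point of $\cP\setminus\cK$ flows into such a tube. This shows that $\cK$ is closed in $Q$, and proves the assertion about periodic leaves in $U$.

Suppose there were infinitely many wild orbits of period at most $k$. A sequence of them would converge to some $\gamma$, equal to $\{e\}$ or to a periodic orbit. They would eventually lie on a neutral side of $\gamma$, which we have excluded. So there are countably many wild orbits. Each leaf meets a box in countably many plaques, and hence so does $\cK$.

By Alexander duality, $H_2(U;\Z_2)$ is isomorphic to the group of locally constant $\Z_2$-valued functions with compact support on the closed set $\cK\cup W\subset\R^3$. So we must show that $\cK\cup W$ has no nonempty compact relatively open subset. Such a subset would miss $W$, which is connected and unbounded, and it would be a union of leaves. It would therefore contain a minimal set of the foliation. By countability and Baire's theorem, this minimal set has an isolated plaque, so it is a single compact leaf. But periodic leaves are not compact, by Lemma \ref{L:time}.
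\end{proof}

Let $O$ be either $U$ or $U\setminus L$, where $L\subset U$ is a periodic leaf. To each $x\in O$ we attach a cyclic subgroup $G_x\subset\pi_1(O,x)$. The orbit of $x$ ends in a solid torus $N\subset O$, namely a collar if $x\notin\cP$, and a thin tube around $\omega(x)$ if $x\in\cP$. Let $G_x$ be the image of $\pi_1(N)$, transported to $x$ along the orbit.

\begin{lem}\label{L:local}
{\rm(i)} Let $\gamma$ be $\{e\}$ or a periodic orbit, and consider a side of $\gamma$ that is not wild. Let $T^+$ be the part of a thin tube that lies over this side, and assume $T^+\subset O$. Then $G_y$ is the image of $\pi_1(T^+,y)$ for all $y\in T^+$ close to $\gamma$.

{\rm(ii)} Transport along any path in $O$ from $x$ to $y$ carries $G_x$ to $G_y$.
\end{lem}

\begin{proof}
(i) If the side is attracting or neutral, the orbit of $y$ stays in $T^+$. Its solid torus $N$ can be taken inside $T^+$, and it runs once around $T^+$.

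If the side is repelling, its transversal $c$ generates $\pi_1(T^+)$, and the orbit of $\Pi(y)$ crosses $c$. By Lemma \ref{L:degree}, the flow carries $c$ to a generator of the fundamental group of the collar in which this orbit ends. The flow also carries the strong plaque segment from $y$ to $\Pi(y)$ into that collar. Both homotopies take place in $Q\setminus\cP\subset O$, and (i) follows.

(ii) The assertion is local, and it holds along orbits by definition. Near a point outside $\cP$, all orbits end in the same collar. A point of $\cP\cap O$ flows into a thin tube $T\subset O$ around a periodic orbit $\gamma$ that is not wild. By (i), $G_y$ is the image of $\pi_1(T,y)$ for every $y$ near $\gamma$.
\end{proof}

\begin{lem}\label{L:wild}
The transversal of a wild side meets $\cK$.
\end{lem}

\begin{proof}
Suppose that such a transversal $c$ lies in $U$. It meets some periodic leaf $L\subset U$. Let $\gamma$ be the periodic orbit in $L$, and let $\gamma^\pm$ be curves parallel to $\gamma$ in its surface $\Sigma$, one on each side.

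The surface $L$ is connected, two-sided and closed in $U$. The curve $c$ crosses it finitely many times, always in the same direction. The arc of $c$ between two consecutive crossings shows that $\gamma^+$ and $\gamma^-$ lie in the same component of $O=U\setminus L$.

By Lemma \ref{L:local}(ii), the class in $H_1(O;\Z_2)$ of a generator of $G_x$ is constant on this component. By Lemma \ref{L:local}(i), it equals $[\gamma^+]$ near one side of $\gamma$ and $[\gamma^-]$ near the other. So $\gamma^++\gamma^-$ bounds a chain mod $2$ in $U\setminus L$.

Adding to this chain the annulus of $\Sigma$ between $\gamma^+$ and $\gamma^-$, we obtain a $2$-cycle mod $2$ in $U$. For $p\in\gamma$, the strong leaf $W(p)\subset L$ is a properly embedded line in $U$. The cycle meets it exactly once, transversely. This contradicts $H_2(U;\Z_2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem B{\rm(ii)}]
Let $\gamma$ be a wild periodic orbit. By Lemma \ref{L:wild}, the transversal of a wild side of $\gamma$ contains a point of $\cK$. The backward orbit of this point spirals onto $\gamma$. So the plaques of $\gamma$ are limits of other plaques of $\cK$, and by holonomy so are all plaques in the leaf of $\gamma$. Thus in every box the levels of $\cK$ form a closed countable set without isolated points. Hence $\cK=\emptyset$ and $U=Q$.

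Applying Lemma \ref{L:local}(ii) to loops, we see that $G_x$ is a normal subgroup of $\pi_1(Q,x)$. By Lemma \ref{L:wild}, the side of $e$ is not wild. So Lemma \ref{L:local}(i) shows that, for $x\in Q$ near $e$, the group $G_x$ is generated by a meridian of $W$. Since $\R^3$ is simply connected, a meridian normally generates $\pi_1(Q,x)$. Therefore $\pi_1(Q,x)=G_x$ is cyclic.
\end{proof}

\section{Proofs of Theorems C and D}

\begin{proof}[Proof of Theorem C]
Fix $\mu_0$. Choose a domain $B$ for $X_{\mu_0}$ as in Section 5, with all the attractors $\cA_\mu$ in its interior. For $\mu$ near $\mu_0$, the field $X_\mu$ also points inward along $\partial B$, and each of its orbits enters $B$. Following orbits until they reach $B$ deforms $\R^n\setminus W_\mu$ onto $B\setminus W_\mu$.

The equilibrium $e_\mu$ depends continuously on $\mu$. Because of the spectral gap in (A2), a small closed disc $D_\mu\subset W_\mu$ around $e_\mu$ can be chosen to depend continuously on $\mu$ in the $C^1$ topology. As in Section 5, the backward orbits of the points of $\partial D_{\mu_0}$ leave $B$. So there is a time $\tau$ such that, for all $\mu$ near $\mu_0$, the image of $D_\mu$ under the time $-\tau$ map contains $W_\mu\cap B$, has its boundary outside $B$, and is transverse to $\partial B$. By the isotopy extension theorem, the pairs $(B,W_\mu\cap B)$ are homeomorphic for $\mu$ near $\mu_0$. Hence the groups are all isomorphic, and (ii) follows from Theorem B.

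In case (i), the flow of $X_0$ carries any two loops in $\R^n\setminus W_0$ into an arbitrarily small neighborhood of $e_0$. There the complement of $W_0$ has the homotopy type of a circle. So $\pi_1(\R^n\setminus W_0)$ is abelian, and it equals $H_1(\R^n\setminus W_0;\Z)=\Z$. Theorem B(i) now applies to every $X_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem D]
We construct the example for $n=3$ by gluing two flows. For larger $n$, take its product with $\dot y=-ay$ on $\R^{n-3}$, where $a$ is defined below.

\emph{Step 1: the attractor.} This is a version of Smale's construction of an attractor derived from an Anosov map \cite{Sma}. Let $Y$ be the mapping torus of the automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of the $2$-torus, whose eigenvalues we write as $e^{\pm a}$ with $a>0$. Let $X_0$ be the suspension field. Let $S$ be a vector field along the stable direction that the flow of $X_0$ multiplies by $e^{-at}$. Near the closed orbit $\gamma_0$ through the origin there are coordinates $(u,v,\theta)\in\R^2\times\R/\Z$ in which
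\[
X_0=\partial_\theta+au\,\partial_u-av\,\partial_v,\qquad S=\partial_v .
\]

Fix a small $\delta>0$. Choose a smooth function $\chi$ with values in $[0,1]$, equal to $1$ for $|u|\le\delta$ and to $0$ for $|u|\ge2\delta$. Choose a smooth odd function $\eta$, supported in $[-3\delta,3\delta]$, such that
\[
\eta(v)=2av\ \text{ near }0,\qquad \eta(v)>av\ \text{ on }(0,2\delta],\qquad \eta'(v)\le0\ \text{ for }v\ge\delta .
\]
Put $X_1=X_0+\chi(u)\eta(v)S$. Then $\gamma_0$ is a repelling orbit of $X_1$.

Every point of $R=\{|u|\le2\delta,\ |v|\le\delta\}$ tends to $\gamma_0$ in backward time. Indeed, while $|u|$ is halved, $|v|$ at most doubles. From then on $\chi=1$, and $|v|$ decreases to $0$.

For small $\varrho>0$, the field $X_1$ points into $Y_1=Y\setminus\{u^2+v^2<\varrho^2\}$ along its boundary. The maximal invariant set $\Lambda$ of $Y_1$ misses $R$, so $\chi\eta'\le0$ on $\Lambda$. The line field $\R S$ is invariant, and over $\Lambda$ it is contracted at a rate of at least $a$. Modulo $S$, the linearized flow acts as that of $X_0$ does: it preserves $X_0$ and expands the unstable direction by $e^{at}$. Therefore $\Lambda$ is an attracting hyperbolic set with unstable exponent $a$. By the theorem of Bowen and Ruelle \cite{BR}, the $\omega$-limit set of almost every point of $Y_1$ is a hyperbolic attractor in $\Lambda$ that carries an invariant measure of entropy $a$.

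\emph{Step 2: the equilibrium.} On the solid torus $Y_2=\{w\in\mathbb C:|w|\le1\}\times\R/2\pi\Z$, consider
\[
\dot w=(1+i)w,\qquad\dot\phi=-a\sin\phi .
\]
This field points outward along the boundary. Its zeros are a saddle-focus $e=(0,0)$ and a source $(0,\pi)$.

Glue $\partial Y_2$ to $\partial Y_1$ by a diffeomorphism that sends the circle $\{|w|=1,\ \phi=0\}$ to the circle $c=\{u=\varrho,\ v=0\}$. The two flows join to a smooth flow on a closed manifold. It is classical that $Y_1$ is the exterior of the figure-eight knot and that $c$ is its meridian \cite{BW}. So the closed manifold is $S^3$, and $\{w=0\}$ is that knot.

Delete the source. We obtain a vector field $X$ on $\R^3$ that satisfies (A1) and (A3), with $\cA=W^u(e)\cup\Lambda$. The set $W^u(e)\setminus\{e\}$ is the union of the orbits through $c$. The stable manifold of $e$ is the knot with one point removed, and every other orbit enters $Y_1$.

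\emph{Step 3: the cone field.} Over $\Lambda$, let $F=\R S$, and let $E$ be the sum of $\R X$ and the unstable bundle. Over $W^u(e)$, let $E$ be the tangent plane. Let $F_e=\R\partial_\phi$, and over $W^u(e)\setminus\{e\}$ let $F$ be obtained from $\R S|_c$ by the linearized flow.

The form $du-au\,d\theta$ vanishes on $X_1$ and on $S$, but not on the tangent vector $\partial_\theta$ of $c$. So $E$ and $F$ are transverse along $c$. Consequently, along the orbits through $c$, the line $F$ converges to $F_e$ in backward time, and the plane $E$ approaches $E|_\Lambda$ in forward time. Both convergences are uniform over $c$. Hence the splitting is continuous on $\cA$.

The cocycle $\Psi_t=e^{at/2}D\Phi_t$ uniformly expands $E$ and contracts $F$ over $\Lambda\cup\{e\}$. Every orbit in $\cA$ spends a uniformly bounded time outside a given neighborhood of $\Lambda\cup\{e\}$, so the same is true over $\cA$. This gives (A2). Following Lewowicz \cite{Lew}, put
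\[
\xi^*P(x)\xi=\int_0^\tau\big(|\Psi_{-t}(x)\xi|^2-|\Psi_t(x)\xi|^2\big)\,dt .
\]
For large $\tau$, this form is negative on $E_x$ and positive on $F_x$ for all $x\in\cA$. Its derivative along $\Psi$ is $2|\xi|^2-|\Psi_\tau\xi|^2-|\Psi_{-\tau}\xi|^2$, which is negative definite for large $\tau$. This is \eqref{LMI} with $\lambda=a/2$. It holds on $\cA$, and hence on a neighborhood of $\cA$.
\end{proof}

\section{Discussion and further results}

We conclude by comparing the theorems with two classical families of systems.

\medskip
\noindent$\bullet$ \emph{Competitive systems in $\R^3$.} Suppose that the time-reversed linearized flow strictly preserves a continuous field of closed, solid, pointed convex cones. This is strong competitiveness with respect to an order that may turn from point to point. The complementary cones have rank $2$, and their invariance yields a splitting over $\cA$ with $\|D\Phi_t|_F\|\le Ke^{-\nu t}m(D\Phi_t|_E)$. Since $m(D\Phi_t|_E)^2\le|\det D\Phi_t|_E|$, it follows that
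\[
\|D\Phi_t|_F\|^3\le K'e^{-2\nu t}\det D\Phi_t
\]
for some constant $K'$. So (A2) holds whenever $\operatorname{div}X\le0$. For such systems satisfying (A1) and (A3), Theorem B(ii) says exactly when the Poincar\'e--Bendixson theorem for competitive systems \cite{Hir} remains true for a variable order.

\medskip
\noindent$\bullet$ \emph{Systems with quadratic cones.} Here is a second way to verify the hypothesis of Theorem B, which needs no deformation.

\begin{prop}\label{P:quad}
Assume {\rm(A1)}. If \eqref{LMI} holds on $\cA$, then {\rm(A2)} holds.

Assume in addition that {\rm(A3)} holds and that \eqref{LMI} holds on all of $\R^n$. Suppose there are a plane $H$ and $\varepsilon>0$ such that every cone $C(x)$ contains all vectors making an angle of less than $\varepsilon$ with $H$. Then $X$ has the Poincar\'e--Bendixson property.
\end{prop}

\begin{proof}
By \eqref{LMI}, the cocycle $\exp\big(\int_0^t\lambda(\Phi_rx)\,dr\big)D\Phi_t(x)$ strictly decreases the nondegenerate form $\xi^*P\xi$. By the quadratic form criterion for hyperbolicity \cite{Lew} (see also \cite[Theorem 1]{FS2}), it has an exponential dichotomy over $\cA$. The form is negative on the expanding bundle, which has dimension $2$, and positive on the contracting bundle. Since $\lambda>0$, this gives (A2).

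For the second assertion, note that $F_x\cap C(x)=\{0\}$ near $\cA$ by continuity. The same then holds everywhere, because the cones are forward invariant. So $W$ makes an angle of at least $\varepsilon$ with $H$. The projection $W\to H^\perp$ along $H$ is therefore a local diffeomorphism that shrinks lengths by a bounded factor. Since $W$ is closed, the projection is a covering map, and hence a diffeomorphism. Thus $W$ is a graph over $H^\perp$, and its complement has the homotopy type of a circle. Theorem B(i) applies.
\end{proof}

A constant matrix $P$ always satisfies the condition on the cones. This explains why knotting does not appear in \cite{Smi,FS2}.

\medskip
\noindent$\bullet$ \emph{What is not proved here.} Our results require a $C^1$ flow in finite dimensions and contraction along $F$. They do not contain the theorem of \cite{FWW}, which needs neither assumption but uses a constant cone. The converse in Theorem B is proved only for $n=3$, because Lemma \ref{L:degree} uses the order along one-dimensional strong leaves. Finally, when $W$ is knotted we show that some limit set is neither $\{e\}$ nor a periodic orbit. We do not know whether the topological entropy must then be positive, as it is in Theorem D.

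\end{document}
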